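\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\MWIS}{\textsc{MWIS}}
\newcommand{\weight}{\mathbf{w}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Max Weight Independent Set in sparse graphs with no long claws:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrishami, Chudnovsky, Dibek, Pilipczuk, and Rz\k{a}\.zewski proved that \textsc{Max Weight Independent Set} is solvable in polynomial time once a fixed forest of paths and subdivided claws is forbidden as an induced subgraph and a fixed biclique is forbidden as a subgraph.

We give a short proof of their theorem. It uses only Ramsey's theorem, weighted matching, and the three-in-a-tree theorem. The algorithm branches on a constant number of vertices and recurses on graphs of at most half the size.
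\end{abstract}

\section{Introduction}

An instance of \textsc{Max Weight Independent Set} (\MWIS) is a graph $G$ with weights $\weight:V(G)\to\mathbb{N}$. The task is to compute the largest total weight of a set of pairwise nonadjacent vertices. We count an arithmetic operation on weights as one step.

A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. The \emph{long claw} $S_{t,t,t}$ consists of three paths with $t$ edges each, glued at a common end. We write $dS_{t,t,t}$ for the disjoint union of $d$ copies of it.

\paragraph*{State of the art.}
By a result of Alekseev~\cite{Alekseev}, \MWIS{} is \textsf{NP}-hard in $F$-free graphs unless $F$ is an induced subgraph of some $dS_{t,t,t}$. All remaining cases admit quasipolynomial-time algorithms~\cite{GLMPPR}, but polynomial time has been reached only for special $F$, such as the six-vertex path~\cite{GKPP} and the fork~\cite{LM}.

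More is known for sparse inputs. Abrishami, Chudnovsky, Dibek, and Rz\k{a}\.zewski~\cite{ACDR} settled the case of bounded degree. Together with Pilipczuk~\cite{ACDPR}, they extended this to graphs with no $K_{s,s}$ subgraph. That proof starts from a theorem of Majewski et al.~\cite{Majewski}, which decomposes the graph after deleting $O(\log n)$ neighborhoods. This is too many to branch on at every level, so the algorithm solves a more general problem with boundary vertices. Large degrees are handled with a tree decomposition of Wei{\ss}auer~\cite{Weissauer} and Ramsey-type results of Lozin and Razgon~\cite{LR}.

Bourneuf, Masa\v{r}\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP} later lowered the number of neighborhoods to $3t+11$; see~\cite{CCLMS} for a related independent result. They point out that this makes the bounded-degree case immediate and allows the biclique case to be simplified. Recently Chudnovsky and Rz\k{a}\.zewski~\cite{CR} proved a stronger theorem, in which only induced bicliques are forbidden. They combine~\cite{BMNP} with separation results of Hajebi and Spirkl~\cite{HS}, and again recurse with boundary vertices. All these algorithms for long claws rest on the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS}.

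\paragraph*{Our results.}
We derive the main theorem of~\cite{ACDPR} directly from the three-in-a-tree theorem.

\begin{theorem}\label{thm:main}
Fix positive integers $d,t,s$. Then \MWIS{} can be solved in polynomial time in $dS_{t,t,t}$-free graphs that have no subgraph isomorphic to $K_{s,s}$.
\end{theorem}

The only other results used without proof are Ramsey's theorem~\cite{Ramsey} and Edmonds' algorithm for maximum-weight matching~\cite{Edmonds}. In particular, we need none of the decomposition and separation theorems of~\cite{BMNP,HS,LR,Majewski,Weissauer}, and no boundary version of the problem.

\paragraph*{Our techniques.}
Let $n$ be an upper bound on the number of vertices. A \emph{giant} is a set of more than $n/2$ vertices that induces a connected subgraph. Any two giants intersect. Hence at most one component of a graph is a giant, and it contains all the giants.

An \emph{extended strip decomposition}, defined in Section~\ref{sec:prelim}, reduces \MWIS{} in a graph to \MWIS{} in certain subsets called \emph{particles}. Our first step finds one whose particles contain no giant.

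\begin{theorem}\label{thm:esd}
Fix $t\geq1$. Given an $S_{t,t,t}$-free graph $G$ with at most $n$ vertices, one can find in time polynomial in $n$ sets $X,W\subseteq V(G)$ with $|X|\leq25t+18$, and a rigid extended strip decomposition of $G[W]$, such that
\begin{itemize}
\item every giant disjoint from $N[X]$ is contained in $W$, and
\item no particle contains a giant.
\end{itemize}
\end{theorem}

This is a weaker form of the theorem of~\cite{BMNP}, and its proof takes about a page. We cut a Gy\'arf\'as path into five pieces, none of which can be kept away from the giants by deleting a few neighborhoods. We then apply the three-in-a-tree theorem to their first vertices. Two vertices suffice to guard a particle, but no vertex can see three of the pieces. So one piece escapes the guards, and the particle cannot contain a giant. Unlike~\cite{BMNP}, we do not need to trace paths through the decomposition or to restore its rigidity.

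The second step replaces $N[X]$ by a set of constant size. One Ramsey argument shows that all but a constant number of vertices can be cut off from the giants by a constant number of deletions. Plain branching then proves Theorem~\ref{thm:main}.

Several ideas come from earlier work. Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} introduced the three-in-a-tree theorem and the reduction to matching in this setting, and they limited how many anticomplete paths can reach one part of the decomposition. Placing the terminals on a Gy\'arf\'as path, and guarding a particle by two vertices, are from~\cite{Majewski}. Our way of cutting the path adapts the way Reed and Wood~\cite{RW} cut a path that meets a bramble. Lemma~\ref{lem:hubs} is a variant of the bound on blocks in~\cite{ACDPR,LR}. Trading neighborhoods for separators, and reducing to one claw by a hitting set, appear in~\cite{CR,HS} for sets of bounded independence number. To our knowledge, the five-path argument and the direct derivation in Section~\ref{sec:sparse} are new.

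\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$ and identify paths and components with their vertex sets. The set $N[X]$ consists of $X$ and all neighbors of its vertices, and $N(X)=N[X]\setminus X$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. For $U\subseteq V(G)$, let $\alpha(U)$ be the largest \emph{weight} of an independent subset of $U$.

\subparagraph{Extended strip decompositions.}
Let $H$ be a simple graph, whose edges and triangles we regard as sets of vertices. An \emph{extended strip decomposition} $(H,\eta)$ of $G$ partitions $V(G)$ into possibly empty \emph{atoms} $\eta(o)$, one for each vertex, edge, and triangle $o$ of $H$. For each edge $e$ and each $x\in e$, it also specifies an \emph{interface} $\eta(e,x)\subseteq\eta(e)$ \emph{at $x$}. Interfaces of different edges at the same vertex must be complete to each other. Moreover, each edge of $G$ between different atoms must join
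\begin{itemize}
\item[(a)] $\eta(e,x)$ to $\eta(f,x)$, for distinct edges $e,f$ containing $x$, or
\item[(b)] $\eta(e,x)$ to $\eta(x)$, for an edge $e$ containing $x$, or
\item[(c)] $\eta(e,x)\cap\eta(e,y)$ to $\eta(\tau)$, for an edge $e=xy$ of a triangle $\tau$.
\end{itemize}
We call the decomposition \emph{rigid} if all interfaces are nonempty.

For an edge $e$ and $S\subseteq e$, let $O(e,S)$ consist of the vertices of $S$ and, if $S=e$, also of the triangles containing $e$. Put
\[
A_e^S=\Big(\eta(e)\setminus\bigcup_{x\in e\setminus S}\eta(e,x)\Big)\cup\bigcup_{o\in O(e,S)}\eta(o).
\]
The \emph{particles} are the sets $A_e^S$ and the atoms of the vertices and triangles of $H$. Intersecting all atoms and interfaces with a set $K$ gives a decomposition of $G[K]$, perhaps not rigid, whose particles are the old ones intersected with $K$.

We use the three-in-a-tree theorem in the following form; see also its statement in~\cite{BMNP,Majewski}.

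\begin{theorem}[{Chudnovsky and Seymour~\cite[Section 6]{CS}}]\label{thm:tree}
Let $G$ be a connected graph and let $Z\subseteq V(G)$ with $|Z|\geq2$. Suppose that no induced tree of $G$ contains three vertices of $Z$. Then one can find in polynomial time a rigid extended strip decomposition of $G$ in which $\{z\}$ is an interface for every $z\in Z$.
\end{theorem}

The next lemma is due to~\cite{CPPT}. Appendix~\ref{app:matching} gives a full proof.

\begin{lemma}\label{lem:matching}
Given a vertex-weighted graph $G$, an extended strip decomposition $(H,\eta)$ of $G$, and $\alpha(A)$ for every particle $A$, one can compute $\alpha(V(G))$ in time polynomial in $|V(G)|+|V(H)|$.
\end{lemma}

We also record two observations, from~\cite{Majewski} and~\cite{ACDPR} respectively.

\begin{lemma}\label{lem:guards}
If $e=xy$ is an edge of $H$, $u\in\eta(e,x)$, and $v\in\eta(e,y)$, then $N(A_e^e)\subseteq N[\{u,v\}]$.
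\end{lemma}
\begin{proof}
By (a)--(c), every vertex of $N(A_e^e)$ lies in an interface at $x$ or at $y$ of an edge other than $e$. It is therefore adjacent to $u$ or to $v$.
\end{proof}

\begin{lemma}\label{lem:overlap}
If $G$ has no $K_{s,s}$ subgraph and $(H,\eta)$ is rigid, then no vertex lies in more than $4s$ particles.
\end{lemma}
\begin{proof}
Picking one vertex from each interface at $x$ gives a clique, so $\deg_H(x)<2s$. A vertex of $\eta(x)$ lies in $2\deg_H(x)+1$ particles. A vertex in the atom of an edge or a triangle lies in at most four.
\end{proof}

\section{Five paths: Proof of Theorem~\ref{thm:esd}}\label{sec:five}

Let $G$ be as in Theorem~\ref{thm:esd}. We start with the standard path argument of Gy\'arf\'as~\cite{Gyarfas}.

\begin{lemma}\label{lem:path}
One can find in polynomial time an induced path $Q$, possibly empty, such that $N[Q]$ meets every giant.
\end{lemma}
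\begin{proof}
We grow an induced path $q_1,q_2,\ldots$ for as long as $G-N[\{q_1,\ldots,q_i\}]$ has a giant component $C_i$, keeping $q_i\in N[C_{i-1}]$. If $C_0$ exists, start with any $q_1\in C_0$.

Suppose that $i\geq1$ and $C_i$ exists. Then $C_i$ is a proper subset of the connected set $C_{i-1}$, so some $q_{i+1}\in C_{i-1}\setminus C_i$ has a neighbor in $C_i$. This vertex lies in $N[\{q_1,\ldots,q_i\}]$ but not in $N[\{q_1,\ldots,q_{i-1}\}]$. It differs from $q_i$, which has no neighbor in $C_i$. Hence it extends the induced path.
\end{proof}

Call $P\subseteq V(G)$ \emph{strong} if, for every set $X$ of at most $5t+2$ vertices, some giant meets $N[P]$ and avoids $N[X]$. Otherwise $P$ is \emph{weak}, and a set $X$ for which no such giant exists is a \emph{witness} for $P$. We can test this in polynomial time by inspecting the components of $G-N[X]$ for every $X$. A set of at most $5t+2$ vertices is its own witness, so strong sets are larger than that.

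Take $Q$ from Lemma~\ref{lem:path}. Let $Q_1$ be its shortest strong prefix. Skip the next vertex, let $Q_2$ be the shortest strong prefix of what remains, and so on. Stop when five paths have been found or the remainder has no strong prefix.

Suppose first that at most four paths are found. Each becomes weak when its last vertex is removed, and the remainder is weak. So $Q$ is covered by at most five weak sets and eight further vertices. Let $X$ consist of these vertices and a witness for each of the weak sets. Then $|X|\leq5(5t+2)+8=25t+18$. Every giant meets $N[Q]$, and hence meets $N[X]$. We return $X$, the set $W=\emptyset$, and the empty decomposition.

We may thus assume that we have five strong induced paths $Q_1,\ldots,Q_5$. They are pairwise anticomplete, thanks to the skipped vertices. Let $X$ consist of the first $t$ vertices of each, and call the first vertex $z_i$ of $Q_i$ a \emph{terminal}. As the paths are strong, $G-N[X]$ has a giant component $C$, and $C$ meets every $N[Q_i]$. Put
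\[
W=C\cup Q_1\cup\cdots\cup Q_5 .
\]
Then $G[W]$ is connected, and $W$ contains every giant disjoint from $N[X]$.

\begin{claim}\label{clm:tree}
No induced tree of $G[W]$ contains three terminals.
\end{claim}
\begin{proof}
In $G[W]$, a vertex of $X\cap Q_i$ has all its neighbors on $Q_i$. So the terminals have degree one, and the other vertices of $X$ have degree two. A minimal induced tree containing three terminals is therefore a subdivided claw whose leaves are these terminals and whose center is outside $X$. The leg that ends in $z_i$ contains all $t$ vertices of $X\cap Q_i$. This gives an induced $S_{t,t,t}$, a contradiction.
\end{proof}

\begin{claim}\label{clm:two}
For every $u\in W$, the set $N[u]$ meets at most two of $Q_1,\ldots,Q_5$.
\end{claim}
\begin{proof}
This is clear if $u$ lies on one of the paths. Otherwise, suppose that $u$ has neighbors on three of them. Follow each from its terminal to the first neighbor of $u$. These three prefixes and $u$ induce a tree, contrary to Claim~\ref{clm:tree}.
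\end{proof}

By Claim~\ref{clm:tree}, we can apply Theorem~\ref{thm:tree} to $G[W]$ and the five terminals. We return $X$, $W$, and the resulting decomposition $(H,\eta)$. It remains to check that no particle contains a giant.

If $x$ is isolated in $H$, then $\eta(x)$ contains no terminal and has no neighbors in the rest of $W$, so it is empty by connectivity. Every other particle is contained in some $A_e^e$. So suppose that $A=A_e^e$ contains a giant, where $e=xy$. Pick $u\in\eta(e,x)$ and $v\in\eta(e,y)$. Each terminal forms an interface by itself, and the only edge atom meeting $A$ is $\eta(e)$. Hence any terminal in $A$ equals $u$ or $v$.

By Claim~\ref{clm:two}, one of the five paths, say $Q_i$, avoids $N[\{u,v\}]$. Since $Q_i$ is strong and $|X\cup\{u,v\}|\leq5t+2$, some giant $B$ meets $N[Q_i]$ and avoids $N[X\cup\{u,v\}]$. Thus $B\cup Q_i$ is a connected subset of $W$ that avoids $N[\{u,v\}]$. By Lemma~\ref{lem:guards}, it avoids the neighborhood of $A$ in $G[W]$. It also meets $A$, because any two giants intersect. Therefore $B\cup Q_i\subseteq A$. But then $z_i$ is a terminal in $A$ other than $u$ and $v$. This contradiction proves Theorem~\ref{thm:esd}.

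\section{Excluding a biclique: Proof of Theorem~\ref{thm:main}}\label{sec:sparse}

Fix $d,t,s$ and put $h=d+3t+1$. No graph in this section has a $K_{s,s}$ subgraph.

\begin{lemma}\label{lem:ramsey}
There is $m=m(h,s)$ with the following property. Let $R_a$ be pairwise disjoint, possibly empty, sets of at most $h$ vertices of a graph, indexed by the one- and two-element subsets $a$ of $[m]$. Then there is $M\subseteq[m]$ of size $h$ such that $R_a$ and $R_b$ are anticomplete whenever $a,b\subseteq M$ and neither of $a,b$ contains the other.
\end{lemma}
\begin{proof}
Number the vertices of each $R_a$. Color each four-element set $F\subseteq[m]$ by recording, for all index sets $a,b\subseteq F$ and all $p,q\leq h$, whether the $p$th vertex of $R_a$ and the $q$th vertex of $R_b$ exist and are adjacent. Here $a$ and $b$ are described by their positions in $F$, so the number of colors depends only on $h$.

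For large $m$, Ramsey's theorem gives a monochromatic set of size $hs+2$. Rename its elements $1,\ldots,hs+2$ in order. For distinct $a,b\subseteq[hs]$, we can pad $a\cup b$ to four elements using $hs+1$ and $hs+2$. So the recorded adjacency depends only on $p$, $q$, and the relative order of the elements of $a$ and $b$.

Let $M=\{s,2s,\ldots,hs\}$. Suppose that $a,b\subseteq M$, that $i\in a\setminus b$ and $j\in b\setminus a$, and that the $p$th vertex of $R_a$ is adjacent to the $q$th vertex of $R_b$. Lowering $i$ and $j$ independently by any of $0,\ldots,s-1$ preserves the relative order. This gives $s$ versions of $a$ and $s$ versions of $b$. The $p$th vertices of the former sets are complete to the $q$th vertices of the latter, so they form a $K_{s,s}$ subgraph, a contradiction.
\end{proof}

Fix this $m$ and put $k=tm^2$. The first application disposes of $d$.

\begin{lemma}\label{lem:hit}
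In a $dS_{t,t,t}$-free graph $G$ one can find in polynomial time a set $Y$ of at most $hm$ vertices such that $G-Y$ is $S_{t,t,t}$-free.
\end{lemma}
\begin{proof}
Let $Y$ be the union of a maximal family of disjoint induced copies of $S_{t,t,t}$, found greedily. If there were $m$ copies, we could use them as the sets $R_{\{i\}}$ in Lemma~\ref{lem:ramsey}, with all $R_{\{i,j\}}$ empty. Then $h\geq d$ copies would be pairwise anticomplete, which is impossible.
\end{proof}

The second application deals with large neighborhoods. Let $G$ have $n$ vertices. Call $v\in V(G)$ a \emph{hub} if, for every $Y\subseteq V(G)\setminus\{v\}$ with $|Y|\leq k$, some giant contains $v$ and avoids $Y$. If $v$ is not a hub, fix a set $Y_v$ for which this fails. Then
\begin{equation}\label{eq:cut}
\text{every giant that avoids $Y_v$ also avoids $N[v]$,}
\end{equation}
since otherwise adding $v$ to it would give a giant that contains $v$ and avoids $Y_v$. The hubs and the sets $Y_v$ can be found in polynomial time by trying all $Y$.

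\begin{lemma}\label{lem:hubs}
If $G$ is $S_{t,t,t}$-free, then it has fewer than $m$ hubs.
\end{lemma}
\begin{proof}
Suppose that $v_1,\ldots,v_m$ are distinct hubs, and put $R_{\{i\}}=\{v_i\}$. As giants intersect, any two hubs remain connected after deleting at most $k$ other vertices. For each pair $i<j$ in turn, choose an induced path $P_{ij}$ from $v_i$ to $v_j$ that avoids the other $v_\ell$ and the sets defined for earlier pairs. Let $R_{\{i,j\}}$ consist of its first $t$ internal vertices, or of all of them if there are fewer. Each choice has to avoid at most $m+t\binom m2\leq k$ vertices, so it can be made.

Take $M$ from Lemma~\ref{lem:ramsey} and let $i_0=\min M$. Choose three disjoint $t$-element subsets of $M\setminus\{i_0\}$. For each such subset $\{i_1<\cdots<i_t\}$, start at $v_{i_0}$, walk along $P_{i_0i_1},P_{i_1i_2},\ldots,P_{i_{t-1}i_t}$, and stop after $t$ steps. On each $P_{ij}$ the walk uses only vertices of $R_{\{i\}}\cup R_{\{i,j\}}\cup R_{\{j\}}$. These sets are disjoint for distinct indices, so the three walks form a copy of $S_{t,t,t}$.

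By the choice of $M$, any edge between vertices of this copy lies within one $R_{\{i,j\}}$ or joins it to $v_i$ or $v_j$. As $P_{ij}$ is induced, such an edge belongs to $P_{ij}$, and hence to the copy. So the copy is induced, a contradiction.
\end{proof}

\subparagraph{The algorithm.}
For every $Y\subseteq V(G)$ we have
\begin{equation}\label{eq:branch}
\alpha(V(G))=\max_{J\subseteq Y\text{ independent}}\Big(\weight(J)+\alpha\big(V(G)\setminus(Y\cup N(J))\big)\Big).
\end{equation}
Applying this once to the set from Lemma~\ref{lem:hit} leaves a constant number of $S_{t,t,t}$-free instances. So let $G$ be $S_{t,t,t}$-free, with $n$ vertices. If $n\leq1$ we answer directly.

Otherwise, let $D$ be the set of hubs. Apply Theorem~\ref{thm:esd} to $G-D$, with the same $n$, to obtain $X$, $W$, and $(H,\eta)$. Put
\[
Y=D\cup\bigcup_{v\in X}Y_v .
\]
By Lemma~\ref{lem:hubs}, $|Y|$ is at most the constant $c=m+(25t+18)k$. By~\eqref{eq:cut}, a giant that avoids $Y$ lies in $G-D$ and avoids $N[X]$, so it is contained in $W$.

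We now evaluate~\eqref{eq:branch} for this $Y$. Since $\alpha$ is additive over components, it suffices to find $\alpha(K)$ for each independent $J\subseteq Y$ and each component $K$ of $G-(Y\cup N(J))$.
\begin{itemize}
\item If $|K|\leq n/2$, recurse on $G[K]$.
\item Otherwise $K$ is a giant that avoids $Y$, so $K\subseteq W$. For each particle $A$, the components of $G[K\cap A]$ have at most $n/2$ vertices. Recurse on them and add the results to get $\alpha(K\cap A)$. Then Lemma~\ref{lem:matching}, applied to the restriction of $(H,\eta)$ to $K$, gives $\alpha(K)$.
\end{itemize}

\subparagraph{Running time.}
Apart from its subcalls, a call takes polynomial time. The subcalls are on nonempty induced subgraphs with at most $n/2$ vertices, so the recursion has depth at most $\log_2 n$. By Lemma~\ref{lem:overlap}, each vertex is passed to at most $4s\cdot2^c$ subcalls. Hence there are at most $n(4s\cdot2^c)^i$ calls at depth $i$, and $n^{O(1)}$ calls in total. This proves Theorem~\ref{thm:main}.

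\section{Conclusion}

The exponent of the running time comes from Ramsey's theorem for four-element sets, and we have not tried to reduce it. Our argument does not recover the theorem of~\cite{CR}, because Lemma~\ref{lem:ramsey} fails in the presence of large cliques.

Abrishami et al.~\cite{ACDPR} conjecture that bounded clique number alone makes \MWIS{} polynomial in $S_{t,t,t}$-free graphs. Theorem~\ref{thm:esd} uses no sparsity, and Lemma~\ref{lem:overlap} needs only bounded clique number. For the present approach, the sole obstacle to that conjecture is thus the step that replaces $N[X]$ by a set of constant size.

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:matching}}\label{app:matching}

A \emph{selection} $\sigma$ assigns to each edge $e$ of $H$ a set $\sigma(e)\subseteq e$, so that these sets are pairwise disjoint. Let $V_\sigma$ be obtained from $V(G)$ by deleting every interface $\eta(e,x)$ with $x\notin\sigma(e)$. An independent set $I$ meets at most one interface at each vertex of $H$. So $\sigma(e)=\{x\in e: I\cap\eta(e,x)\neq\emptyset\}$ defines a selection with $I\subseteq V_\sigma$. Hence $\alpha(V(G))=\max_\sigma\alpha(V_\sigma)$.

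Fix $\sigma$. The sets $O(e,\sigma(e))$ are pairwise disjoint, since any two edges of a triangle share a vertex. Thus $V_\sigma$ is partitioned into the particles $A_e^{\sigma(e)}$ and the atoms of those vertices and triangles that lie in no $O(e,\sigma(e))$.

These parts are pairwise anticomplete. Indeed, no edge of type (a) survives in $G[V_\sigma]$. If an edge of type (b) survives then $x\in\sigma(e)$, and if an edge of type (c) survives then $\sigma(e)=e$. In both cases its two ends lie in $A_e^{\sigma(e)}$. Consequently
\[
\alpha(V_\sigma)=\sum_{o}\alpha(\eta(o))+\sum_{e\in E(H)}g(e,\sigma(e)),
\qquad\text{where}\quad
g(e,S)=\alpha(A_e^S)-\sum_{o\in O(e,S)}\alpha(\eta(o)),
\]
and the first sum runs over all vertices and triangles of $H$.

Build $H'$ from $H$ by adding, for each edge $e=xy$, a new vertex $p_e$ adjacent to $x$ and $y$. Give each edge $f$ of the triangle $xyp_e$ the weight $g(e,f\cap e)-g(e,\emptyset)$. A matching of $H'$ contains at most one edge $f$ of this triangle. Setting $\sigma(e)=f\cap e$, or $\sigma(e)=\emptyset$ if there is no such edge, gives a bijection between matchings and selections. Under this bijection, $\alpha(V_\sigma)$ equals the weight of the matching plus $\sum_o\alpha(\eta(o))+\sum_e g(e,\emptyset)$, which does not depend on $\sigma$. A maximum-weight matching in $H'$ therefore yields $\alpha(V(G))$, and one can be found in polynomial time~\cite{Edmonds}. \qed

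\end{document}
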